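\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{a4}

\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\rchi}{\widetilde{\chi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{proof}
 {\begin{trivlist} \item[\hskip \labelsep {\bf Proof.}]}
 {\hfill$\Box$\end{trivlist}}

\begin{document}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\title{Equisingularity of families of hypersurfaces by counting zeros on polar curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Houston extended the theorem of Brian\c{c}on, Speder and Teissier to families of
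non-isolated hypersurface singularities whose strata off the parameter axis have
non-contractible complex links. He showed that Whitney equisingularity of such a family is
equivalent to the constancy of the higher multiplicities and one further invariant.
In this paper we give a simpler proof of the full theorem. It counts the zeros of three
functions on a family of polar curves and compares the counts by the chain rule. The theorems
of Gaffney and Gassler, characteristic cycles and the polar multiplicities of strata are not needed.
\end{abstract}

\section{Introduction}
A basic aim of equisingularity theory is to decide from the members of a family whether its
total space is Whitney regular along the parameter axis. For isolated hypersurface
singularities this was achieved by Teissier \cite{cargese} and by Brian\c{c}on and Speder
\cite{bs}: regularity holds exactly when the Milnor numbers of the generic linear sections
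do not depend on the parameter.

For non-isolated singularities Gaffney and Gassler \cite{gaffgass} proved that Whitney
equisingularity forces the constancy of two sequences, the relative polar multiplicities and
the Euler characteristics of the Milnor fibres of generic sections. Houston, in Theorem 5.9
of \cite{houston}, proved the converse when the strata off the axis are transverse to the
members of the family and have non-contractible complex links. He also showed that $N+1$
invariants are then enough for hypersurfaces in $\C^{N+1}$. For the consequences for map-germs
see \cite{houston,houston2}.

Houston's proof, the only one known to us, has two substantial parts. The equivalence between
equisingularity and constancy of all the invariants comes from the theory of Segre numbers and
specialization of integral dependence \cite{gaffgass,gaffmass}, combined with Massey's formula
for the exceptional divisor of the Jacobian blow-up \cite{numcontrol} and Teissier's
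characterization of the Whitney conditions \cite{vp2}. The reduction to $N+1$ invariants
compares the characteristic polar cycles of two complexes of sheaves, and requires the
semi-continuity of the polar multiplicities of every stratum.

Our aim is to replace both parts by one count. All the invariants can be read from the orders of
three functions on the polar curves of the generic sections: a coordinate, a partial derivative
and the defining function. In a family such an order drops by the number of zeros that leave the
origin. We show that the family is Whitney equisingular if and only if no zero of the defining
function leaves. The reduction to $N+1$ invariants then follows from the fact that a function
vanishes to a higher order than its derivative.

Beyond standard analytic geometry we quote two results. One is a set of classical formulae for
a single germ, Theorem \ref{formulae}. The other, Theorem \ref{thom}, says that the Whitney
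conditions imply Thom's condition. It is used in \cite{houston} too, and we apply it only off
the axis, where the Whitney conditions are a hypothesis. Everything that concerns regularity
along the axis, or the variation of the invariants, is proved here.

Section \ref{sec:setup} fixes the notation and Section \ref{sec:polar} recalls the invariants.
In Section \ref{sec:conormal} the Whitney conditions are turned into a bound on a dimension.
The count is made in Section \ref{sec:main}, which ends with Houston's theorem,
Theorem \ref{mainthm}. Section \ref{sec:appl} gives two consequences, and the last section
describes the sources of the ideas.

\section{Families and basic definitions}
\label{sec:setup}
Let $N\geq 1$ and let $F(z,t)=f_t(z)$ be holomorphic on a neighbourhood $U$ of the origin in
$\C^{N+1}\times\C$, where each $f_t$ is reduced and $f_t(0)=0$. Put $X=V(F)$ and
$T=U\cap(\{0\}\times\C)$. All statements concern germs at the origin, so we shrink $U$ freely.
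In particular $dF\neq 0$ off $X$. An invariant of $f_t$ at $0$ is {\em constant in the family}
if it has the same value for all small $t$, including $t=0$.

We fix a complex analytic stratification of $X\setminus T$ with connected strata.

\begin{definition}[\cite{houston}]
The family has a {\em product structure over $T$} if $T$ is contractible, the stratification
of $X\setminus T$ is Whitney regular, and every stratum has dimension at least $2$, meets
$\{t=0\}$ and is transverse to all the hyperplanes $\{t=c\}$.
\end{definition}

We assume this from now on. By the Remmert--Stein theorem the strata have analytic closures in
$U$ and only finitely many come near the origin.

Let $p$ be a point of a stratum $S$ and let $M$ be a {\em normal slice}, that is, an affine
subspace through $p$ complementary to $T_pS$. The {\em complex link} of $S$ is the Milnor fibre at
$p$ of a generic linear form on $X\cap M$. Its homotopy type depends only on $S$, see \cite{gm}.
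If $\dim M\geq 2$ it is a wedge of spheres, and the {\em characteristic normal Morse data} $m(S)$
is their number. If $\dim M=1$, then $m(S)=1$. By transversality we may take $M$ inside $\{t=0\}$,
so $m(S)$ is also the Morse data of the stratum $S\cap\{t=0\}$ of $V(f_0)$.

We write covectors as $\xi\cdot dz+\theta\,dt$. A covector at $p\in S$ is {\em conormal} to $S$ if
it annihilates $T_pS$. Transversality says that $dt$ is never conormal. Hence a non-zero conormal
has $\xi\neq 0$, and $\xi$ determines $\theta$. In this language $S$ is Whitney regular over $T$ if
and only if its non-zero conormals satisfy
\begin{equation}
\label{whitney}
\frac{\theta}{|\xi|}\to 0 \quad\text{and}\quad \frac{\xi\cdot z}{|\xi|\,|z|}\to 0
\qquad\text{as $(z,t)\in S$ tends to a point of $T$.}
\end{equation}
The first limit is condition (a) and, given the first, the second is condition (b).

\begin{theorem}[\cite{bmm,parusinski}]
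\label{thom}
Let $F$ be holomorphic on an open subset of affine space, with $dF\neq 0$ off $V(F)$, and let $S$
be a stratum of a Whitney stratification of $V(F)$. If points $p_j\notin V(F)$ tend to $p\in S$,
then every limit of the directions $[dF(p_j)]$ is conormal to $S$.
\end{theorem}

\section{Polar invariants via curves}
\label{sec:polar}
Let $f:(\C^{N+1},0)\to(\C,0)$ be a non-zero germ. Given linear coordinates $z_0,\dots,z_N$, put
$\partial_k=\partial/\partial z_k$ and let $H^k$ be the $k$-plane $z_k=\dots=z_N=0$, with
$H^{N+1}=\C^{N+1}$. Let $P_k$ be the cycle defined by $\partial_0f=\dots=\partial_{k-1}f=0$ after
the components in $V(f)$ are discarded. For generic coordinates we have the following invariants.
\begin{enumerate}
\item The {\em relative polar multiplicity} $m_k(f)$ is the multiplicity of $P_k$ at $0$.
\item The {\em higher multiplicity} $\mu^k(f)$ is the number of $(k-1)$-spheres in the complex link
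of the origin in $V(f)\cap H^{k+1}$.
\item The {\em L\^e number} $\lambda^{N-k}(f)$ is $(\Lambda^{N-k}\cdot H^{k+1})_0$, where the cycle
$\Lambda^{N-k}$ is defined by $P_k\cdot V(\partial_kf)=P_{k+1}+\Lambda^{N-k}$.
\item The number $\rchi^k(f)$ is the reduced Euler characteristic of the Milnor fibre of $f|H^k$.
\end{enumerate}
We put $m_0=\mu^0=1$, $m_{N+1}=0$ and $\rchi^0=-1$.

\begin{definition}
For $0\leq k\leq N$ the {\em polar curve} $\Gamma_k(f)$ is the cycle defined by the $N$ equations
\begin{equation}
\label{polareq}
\partial_0f=\dots=\partial_{k-1}f=z_{k+1}=\dots=z_N=0
\end{equation}
after the components in $V(f)$ are discarded.
\end{definition}

This is the usual polar curve of $f|H^{k+1}$ with respect to $z_k$. For a curve $\Gamma$ and a
function $h$ we write $(\Gamma\cdot h)_p$ for the sum of the orders of $h$ on the parametrized
branches of $\Gamma$ at $p$, each branch being counted with its multiplicity.

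\begin{theorem}[L\^e, Teissier, Massey]
\label{formulae}
For generic coordinates and $0\leq k\leq N$, the cycle $\Gamma_k(f)$ is a curve or is empty, and
\begin{eqnarray}
(\Gamma_k(f)\cdot z_k)_0 &=& \mu^k(f)\;=\;m_k(f), \label{fz}\\
(\Gamma_k(f)\cdot \partial_kf)_0 &=& m_{k+1}(f)+\lambda^{N-k}(f), \label{fd}\\
(\Gamma_k(f)\cdot f)_0 &=& (-1)^k\left(\rchi^{k+1}(f)-\rchi^k(f)\right). \label{ff}
\end{eqnarray}
\end{theorem}

Formula (\ref{ff}) is L\^e's attaching theorem \cite{leattach} for $f|H^{k+1}$, and the first
equality in (\ref{fz}) is the count of the spheres in a complex link \cite{lelink,siersma}. Both
can be found in Theorem 3.1 of \cite{ipa}. Since $\Gamma_k(f)=P_k\cdot H^{k+1}$, the second equality
in (\ref{fz}) is the transversality of $H^k$ to $P_k$, see Chapter IV of \cite{vp2}, and (\ref{fd})
results from cutting the definition of $\Lambda^{N-k}$ by $H^{k+1}$, see Chapter 1 of \cite{lecycles}.

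The three orders are linked by an observation of Teissier \cite{cargese}. On a branch of
$\Gamma_k(f)$ equations (\ref{polareq}) give $df=\partial_kf\,dz_k$, and $f$ is not identically
zero. So on any branch centred at a point $p$ of $V(f)$,
\begin{equation}
\label{chain}
\ord f=\ord\partial_kf+\ord\,(z_k-z_k(p)),
\end{equation}
and all three orders are finite.

\section{Whitney conditions via conormals}
\label{sec:conormal}
Let $\Omega=\PP^N\times\check{\PP}^N$, with points $([y],[\xi])$, and let $\pi:U\times\Omega\to U$
be the projection. Write $d_zF=(\partial_0F,\dots,\partial_NF)$. For each stratum $S$ put
\[
A_S=\{(z,t,[z],[\xi]) \mid (z,t)\in S \text{ and some } \xi\cdot dz+\theta\,dt
\text{ is conormal to $S$ there}\},
\]
and let $A$ be the union of the $A_S$. Put also
\[
G=\{(z,t,[z],[d_zF(z,t)]) \mid F(z,t)\neq 0 \text{ and } d_zF(z,t)\neq 0\}.
\]
The closures $\overline{A}$ and $\overline{G}$ in $U\times\Omega$ are analytic, of pure dimensions
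$N+1$ and $N+2$. Let
\[
Z=\overline{A}\cap\pi^{-1}(0).
\]
No stratum lies in $\{t=0\}$, so the part of $\overline{A}$ over $T\cup\{t=0\}$, which includes $Z$,
has dimension at most $N$.

By condition (a) in $X\setminus T$, a limit of conormal directions at a point off $T$ is again
conormal, and so is not $[dt]$. Therefore, over $U\setminus T$, the set $A$ is closed and
$|\theta|/|\xi|$ is locally bounded on it.

The hypothesis on the complex links enters only through the next lemma.

\begin{lemma}
\label{visible}
Suppose that $m(S)\neq 0$ for every stratum $S$. Then $d_zF\neq 0$ at all points off $X$ in a
neighbourhood of $X\setminus T$, and the part of $\overline{G}$ over $X\setminus T$ is $A$.
\end{lemma}
\begin{proof}
Let $p\in S$. As $dt$ is not conormal, it is enough to show that the limits at $p$ of $[dF]$, taken
off $X$, are exactly the conormal directions of $S$. These limits form a non-empty closed set, and
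they are conormal by Theorem \ref{thom} applied on $U\setminus T$. This finishes the proof if $S$ has
codimension one in $U$.

Otherwise let $M$ be a normal slice at $p$. Restriction identifies the conormals at $p$ with the
linear forms on $M$. Let $\omega$ be a generic conormal. By (\ref{fz}) for $F|M$, and since
$m(S)\neq 0$, the polar curve of $F|M$ with respect to $\omega|M$ has a branch at $p$. Along it
$dF|M$ is a multiple of $\omega|M$. So a limit of $[dF]$ along this branch is a conormal direction
whose restriction to $M$ is proportional to $\omega|M$, and it must be $[\omega]$. Thus the closed
set of limits contains the generic conormal directions, and hence all of them.
\end{proof}

The following is a form of the equidimensionality criterion of Teissier \cite{vp2} and Henry and
Merle \cite{hm}. As $T$ is a line it has a short direct proof.

\begin{proposition}
\label{criterion}
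Every stratum is Whitney regular over $T$ if and only if $\dim Z<N$.
\end{proposition}
\begin{proof}
Fix a stratum $S$. Let $Y$ be the normalization of $\overline{A_S}$ and let $E\subset Y$ be the
preimage of $T$. Locally $E$ is the zero set of a single $z_i$, so its components have dimension $N$.
After shrinking $U$, on each component $t$ is either non-constant or zero. In the latter case we call
the component {\em vertical}. Since normalization is finite, we have to show that (\ref{whitney})
holds for $S$ if and only if $E$ has no vertical component.

Outside an analytic set of codimension two in $Y$, each point of $E$ has a smooth neighbourhood in
$Y$ with coordinates $(u,w_1,\dots,w_N)$ in which $E=\{u=0\}$ and
\[
t=u^c \ \text{ if the component is vertical,}\qquad t=w_1 \ \text{ if it is not.}
\]
There $z=u^ay$, where $a\geq 1$ and $y$ is a nowhere zero holomorphic vector. Choose a nowhere zero
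holomorphic representative $\xi$ of $[\xi]$. On the dense open set lying over $S$ this determines a
holomorphic function $\theta$, and conormality reads
\begin{equation}
\label{contact}
\xi\cdot\left(au^{a-1}y\,du+u^a\,dy\right)+\theta\,dt=0 .
\end{equation}

Suppose that there is no vertical component. The coefficients of $du$ and $dw_1$ in (\ref{contact})
give
\[
a\,\xi\cdot y=-u\,\xi\cdot\frac{\partial y}{\partial u}
\qquad\text{and}\qquad
\theta=-u^a\,\xi\cdot\frac{\partial y}{\partial w_1}.
\]
So at the points considered $\theta$ extends holomorphically, and $\theta$ and $\xi\cdot y$ vanish on
$E$. Now take local representatives $y$ and $\xi$ near an arbitrary point of $E$. Off $E$ the function
$\theta$ is locally bounded, hence holomorphic. It is therefore holomorphic outside codimension two,
and so everywhere, as $Y$ is normal. By continuity $\theta$ and $\xi\cdot y$ vanish on all of $E$.
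Since $Y\to U$ is proper, this gives (\ref{whitney}).

Now suppose that (\ref{whitney}) holds and that there is a vertical component. On it $\xi\cdot y=0$ by
(\ref{whitney}), and $\xi\cdot\partial y/\partial w_i=0$ for all $i$ by the coefficient of $dw_i$ in
(\ref{contact}). Hence the map
\[
(r,s,w)\mapsto\bigl(r\,y(0,w),\ s\,\xi(0,w)\bigr)\in\C^{N+1}\times\C^{N+1},\qquad r,s\in\C\setminus\{0\},
\]
pulls $\sum\xi_i\,dz_i$ back to zero, and so also the symplectic form $\sum d\xi_i\wedge dz_i$. The
component lies over the origin and normalization is finite, so this map has finite fibres and is an
immersion somewhere. We obtain an isotropic subspace of dimension $N+2$ in a symplectic space of
dimension $2N+2$, which is impossible.
\end{proof}

\section{Counting the zeros that leave the origin}
\label{sec:main}
In this section we assume that $m(S)\neq 0$ for every stratum $S$.

We begin by choosing coordinates. For $0\leq k\leq N$ put
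\[
W_k=\{\xi_0=\dots=\xi_{k-1}=y_{k+1}=\dots=y_N=0\}\cong\PP^k\times\PP^{N-k}\subset\Omega ,
\]
and use the same symbol for $U\times W_k$. The group $GL_{N+1}$ of coordinate changes has two orbits
on $\Omega$, namely $\{\xi\cdot y=0\}$ and its complement. On $W_k$ we have $\xi\cdot y=\xi_ky_k$, so
$W_k$ meets each orbit in codimension $N$. Thus, for an analytic set $Q\subset U\times\Omega$, the pairs
$(q,g)\in Q\times GL_{N+1}$ with $q\in gW_k$ form a set of dimension $\dim Q+\dim GL_{N+1}-N$.
Projecting to the group, as in \cite{kleiman}, we see that for almost all coordinates
$\dim(Q\cap W_k)\leq\dim Q-N$.

We take coordinates for which this holds for all $k$ when $Q$ is $\overline{A}$, its part over
$T\cup\{t=0\}$, or $Z$. As $W_k$ is given by $N$ equations, after shrinking $U$ we have the following.
\begin{itemize}
\item[(G1)] The set $\overline{A}\cap W_k$ is empty or of pure dimension one. It has only finitely many
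points over $T\cup\{t=0\}$, and they lie in $Z$.
\item[(G2)] If $\dim Z<N$, then $Z\cap W_k$ is empty.
\end{itemize}

Let $\Gamma_k$ be the cycle in $U$ defined by (\ref{polareq}), with $F$ in place of $f$, after the
components in $X$ are discarded. Its components have dimension at least two.

\begin{lemma}
\label{geometric}
For each $k$ we have $\Gamma_k\cap X\cap\{t=0\}\subseteq\{0\}$. Furthermore, every stratum is Whitney
regular over $T$ if and only if $\Gamma_k\cap X\subseteq T$ near the origin for all $0\leq k\leq N$.
\end{lemma}
\begin{proof}
We claim that
\begin{equation}
\label{trace}
(\Gamma_k\cap X)\setminus T=\pi(A\cap W_k).
\end{equation}
By Lemma \ref{visible}, over a neighbourhood of $X\setminus T$ we have $\overline{G}=G\cup A$ and
$\Gamma_k\setminus X=\pi(G\cap W_k)$. The set $\overline{G}\cap W_k$ has dimension at least two at each
of its points, while $A\cap W_k$ is at most a curve. So over this neighbourhood $G\cap W_k$ is dense in
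$\overline{G}\cap W_k$. As $\pi$ is proper, (\ref{trace}) follows.

The first assertion now comes from (G1). Also by (G1), the set (\ref{trace}) accumulates at the origin
if and only if $Z$ meets $W_k$. If $\dim Z<N$, then $Z$ meets no $W_k$, by (G2). If $\dim Z=N$, then
it meets some $W_k$, because an $N$-dimensional subvariety of $\Omega$ has a non-zero homology class
and the classes of $W_0,\dots,W_N$ are a basis of $H^{2N}(\Omega)$. Proposition \ref{criterion}
completes the proof.
\end{proof}

By the first assertion $\Gamma_k$ is empty or is a surface on which $(F,t)$ is finite. So its slice at
a small value of $t$ is a curve with no component in $X$. This slice is the cycle $\Gamma_k(f_t)$, since
off $X$ both are the complete intersection (\ref{polareq}).

Let $h$ be one of $z_k$, $\partial_kF$ and $F$. By (\ref{chain}) it does not vanish on any branch of
$\Gamma_k(f_0)$, so $\Gamma_k\cdot V(h)$ is a curve which is finite over the $t$-axis. Remove its
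component along $T$, if there is one, and let $\delta_k(h)$ be the degree over the $t$-axis of what is
left. Then $\delta_k(h)\geq 0$, with equality if and only if $\Gamma_k\cap V(h)\subseteq T$ near the
origin. Conservation of number gives, for small $t\neq 0$,
\begin{equation}
\label{drop}
\delta_k(h)=\sum_{p\neq 0}(\Gamma_k(f_t)\cdot h)_p=(\Gamma_k(f_0)\cdot h)_0-(\Gamma_k(f_t)\cdot h)_0 ,
\end{equation}
where $p$ runs over a fixed small ball. Applying (\ref{chain}) at the origin to $f_0$ and to $f_t$ we get
\begin{equation}
\label{add}
\delta_k(F)=\delta_k(\partial_kF)+\delta_k(z_k).
\end{equation}

The next lemma is the reason that few invariants are needed.

\begin{lemma}
\label{mainlemma}
Let $0\leq k<N$. If $\delta_k(z_k)=\delta_{k+1}(z_{k+1})=0$, then $\delta_k(F)=0$.
\end{lemma}
\begin{proof}
By the defining equations, a zero of $\partial_kF$ on $\Gamma_k\setminus X$ would be a zero of $z_{k+1}$
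on $\Gamma_{k+1}\setminus X$. There is none near the origin, as $\delta_{k+1}(z_{k+1})=0$. So every zero
of $\partial_kf_t$ on $\Gamma_k(f_t)$ is a zero of $f_t$. On each branch centred at a zero of $f_t$ we
have $\ord f_t>\ord\partial_kf_t$ by (\ref{chain}). Summing over $p\neq 0$ in (\ref{drop}), we find that
$\delta_k(F)>\delta_k(\partial_kF)$ unless $\delta_k(F)=0$. But the two are equal by (\ref{add}).
\end{proof}

We can now prove the main theorem.

\begin{theorem}[Theorem 5.9 of \cite{houston}]
\label{mainthm}
Let $f_t:(\C^{N+1},0)\to(\C,0)$ be a family of reduced germs with a product structure over $T$. Suppose
that the characteristic normal Morse data of $S\cap\{t=0\}$ is non-zero for every stratum $S$ of
$X\setminus T$. Then each of the following conditions implies the others.
\begin{enumerate}
\item The numbers $\mu^1(f_t),\dots,\mu^N(f_t)$ and $\lambda^0(f_t)$ are constant in the family.
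\item The numbers $\mu^1(f_t),\dots,\mu^N(f_t)$ and $\rchi^{N+1}(f_t)$ are constant in the family.
\item The numbers $m_1(f_t),\dots,m_N(f_t)$ and $\lambda^0(f_t),\dots,\lambda^{N-1}(f_t)$ are constant
in the family.
\item The numbers $m_1(f_t),\dots,m_N(f_t)$ and $\rchi^2(f_t),\dots,\rchi^{N+1}(f_t)$ are constant in
the family.
\item Every stratum of $X\setminus T$ is Whitney regular over $T$.
\end{enumerate}
\end{theorem}
\begin{proof}
An invariant is constant in the family if and only if, along every sequence of non-zero $t_j\to 0$, it
is eventually equal to its value at $0$. So it is enough to fix one such sequence and prove the theorem
with constancy understood along it. We may then choose coordinates that satisfy (G1) and (G2) and are
generic for $f_0$ and every $f_{t_j}$, since this excludes only countably many sets of measure zero.

By (\ref{drop}), the right-hand sides of (\ref{fz}), (\ref{fd}) and (\ref{ff}) now drop by
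$\delta_k(z_k)$, $\delta_k(\partial_kF)$ and $\delta_k(F)$ respectively. By Lemma \ref{geometric},
\begin{equation}
\label{key}
\text{(v)}\iff\delta_0(F)=\dots=\delta_N(F)=0 .
\end{equation}

(v)$\implies$(iii) and (iv): The terms of (\ref{add}) are non-negative, so by (\ref{key}) they all
vanish. Hence every $m_k$, $\lambda^k$ and $\rchi^k$ is constant.

(iii)$\implies$(i) and (iv)$\implies$(ii): These hold because $\mu^k=m_k$.

(i) or (ii)$\implies$(v): In both cases $\delta_k(z_k)=0$ for $0\leq k\leq N$, recalling that $\mu^0=1$.
Lemma \ref{mainlemma} gives $\delta_k(F)=0$ for $k<N$. It remains to consider $\delta_N(F)$. By (\ref{add})
it equals $\delta_N(\partial_NF)$, which is the drop in $\lambda^0$. On the other hand the drop in
$\rchi^{N+1}$ is $\sum_k(-1)^k\delta_k(F)=(-1)^N\delta_N(F)$. So in both cases $\delta_N(F)=0$, and
(\ref{key}) gives (v).
\end{proof}

\section{Applications}
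\label{sec:appl}

\subsection*{Isolated singularities}
Suppose that $d_zF\neq 0$ on $X\setminus T$. The components of $X\setminus T$ then give a product
structure with all $m(S)=1$. The $\mu^k$ are the Milnor numbers of the generic sections and $\lambda^0$
is the Milnor number of $f_t$ itself. Thus (i)$\iff$(v) is the Brian\c{c}on--Speder--Teissier theorem,
which was not used above.

\subsection*{Euler characteristics alone}
In the last remark of Section 5 of \cite{houston} it is noted that the Euler characteristics control
equisingularity if one assumes that the Morse data of the sheaf of vanishing cycles are positive. Our
proof gives such a statement directly under the hypothesis on the complex links.

\begin{corollary}
Under the hypotheses of Theorem \ref{mainthm}, every stratum is Whitney regular over $T$ if and only if
$\rchi^1(f_t),\dots,\rchi^{N+1}(f_t)$ are constant in the family.
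\end{corollary}
\begin{proof}
With the sequence and coordinates of the last proof, (\ref{ff}) shows that these numbers are constant if
and only if every $\delta_k(F)$ is zero. Now use (\ref{key}).
\end{proof}

\section{Final remarks}
\begin{remark}
The statements in Section \ref{sec:conormal} are not new. Lemma \ref{visible} is the set-theoretic part
of known formulae for characteristic cycles, see \cite{bmm,numcontrol}, and the idea of using non-zero
Morse data to reach every stratum in this way is Houston's. In Proposition \ref{criterion} the extension
across codimension two is the mechanism behind Teissier's specialization of integral dependence
\cite{cargese}, and the isotropy argument follows the conormal methods of \cite{hm,lete}. Proofs were
included to show how little of these theories is required.
\end{remark}

\begin{remark}
The main saving is in Section \ref{sec:main}. Lemma \ref{geometric} and equation (\ref{add}) take the
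place of Theorem 6.3 of \cite{gaffgass} and Theorem 6.5 of \cite{gaffmass}. Those theorems apply to more
general families, whereas we use the product structure to ensure that polar curves specialize to polar
curves. Lemma \ref{mainlemma} takes the place of Lemma 5.2, Proposition 5.3 and Lemma 5.4 of
\cite{houston}, together with the sheaf theory on which they rest.
\end{remark}

\begin{remark}
In \cite{houston} the equality between the $\mu^k$ and the $m_k$ is written with the indices reversed,
and $\mu^k$ is defined with unreduced homology, which adds $1$ to $\mu^1$. Neither convention affects
any of the five conditions in Theorem \ref{mainthm}.
\end{remark}

\end{document}
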